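\documentclass[12pt, a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Err}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp convergence rates for the Canadisation of American options with arbitrary bounded payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast Carr's `Canadisation' method \cite{Carr} converges, uniformly over starting points and bounded continuous payoffs, for a general Markov process. There is a zero-one law: the worst error over expiry dates $T\leq1$ is either at least $1/2$ for every number $n$ of stages, or it is $O(n^{-1}\log n)$. The second case occurs exactly when the transition semigroup is analytic in the supremum norm. The logarithm is necessary, already for Brownian motion with a Lipschitz payoff, but an explicit choice of unequal stages removes it. For L\'evy processes with drift and jumps of index $\alpha<1$ we find the sharp exponent $1/(2-\alpha)$. Unequal stages then restore first order if $\alpha>1/2$, and in general cannot do so if $\alpha<1/2$. Nothing is assumed about the exercise region. For meromorphic L\'evy processes we reduce our hypothesis to an inequality for the characteristic exponent, and we deduce rates for the algorithm of Kleinert and van Schaik \cite{KvS}.
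\end{abstract}

\noindent
{\footnotesize Keywords: American options, Canadisation, optimal stopping, L\'evy processes, analytic semigroups}

\section{Introduction}

Let $X$ be a Markov process with right continuous paths in a Polish space $E$, and suppose that its semigroup $P_t\varphi(x)=\E_x[\varphi(X_t)]$ preserves the bounded continuous functions. Our main example is a real L\'evy process, for which we write $\sigma$ for the Gaussian coefficient, $\Pi$ for the L\'evy measure and $\E_0[e^{\mathrm{i}zX_t}]=e^{-t\Psi(z)}$. Both the supremum norm on bounded Borel functions and the corresponding operator norm are denoted by $\|\cdot\|$.

Given a bounded continuous payoff $f$ and a discount rate $r\geq0$, the American option that expires at time $T$ is worth
\begin{equation}\label{def_v}
v(T,x)=\sup_\tau \E_x\left[e^{-r(\tau\wedge T)}f(X_{\tau\wedge T})\right],
\end{equation}
where $\tau$ runs through the stopping times of $X$. Carr \cite{Carr} approximates $v$ by replacing $T$ with a sum of $n$ independent exponential variables. This turns (\ref{def_v}) into $n$ perpetual problems, and amounts to the implicit Euler scheme for the associated obstacle problem. Kleinert and van Schaik \cite{KvS} allow exercise only at the ends of the stages. Their variation is explicit for meromorphic L\'evy processes (cf. \cite{KKP}) and does not need the shape of the exercise region. They prove that it converges for every bounded continuous $f$, without a rate.

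Convergence of Carr's method was proved by Bouchard et al.\ \cite{BET}. Their Remark 3.5 bounds the error through a modulus of continuity in $T$, which gives roughly $n^{-1/4}$ for Brownian motion and Lipschitz $f$. They also suggest that stages with different laws might reduce the error, and leave this open. Nonlinear semigroup theory yields $n^{-1/2}$ for data in the domain of the generator, cf. \cite{CL}. First order is known in Hilbert norms for regular data and subdifferential or angle-bounded operators, cf. \cite{Rulla,NSV}. Fetter \cite{Fetter} obtains almost optimal uniform estimates for a parabolic obstacle problem under regularity assumptions on the solution. See \cite{Lev} for barrier options and \cite{ST} for a recent related scheme. For \emph{European} options no regularity is needed at all: the error is $O(\|f\|/n)$ whenever $P_t$ is analytic, see e.g. \cite{BP}.

This paper shows how much of that linear result survives early exercise. Our only hypothesis, $(\mathrm H_\alpha)$, is that the laws of $X_s$ and $X_{s+h}$ overlap when $s$ is of order $h^\alpha$. For $\alpha=1$ it is equivalent to analyticity. We obtain the following bounds on the worst error over all $x$ and all continuous $f$ with $0\leq f\leq1$.
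\begin{center}
\begin{tabular}{l|l|l}
 & equal stages & graded stages\\ \hline
$\alpha=1$ & $n^{-1}\log n$ (sharp) & $n^{-1}$ (sharp)\\
$1/2<\alpha<1$ & $n^{-1/(2-\alpha)}\log n$ (sharp exponent) & $n^{-1}$ (sharp)\\
$0<\alpha<1/2$ & $n^{-1/(2-\alpha)}\log n$ (sharp exponent) & $n^{-1}$ can fail for all grids
\end{tabular}
\end{center}
The result for equal stages also holds at $\alpha=1/2$. If $(\mathrm H_1)$ fails, there is no convergence that is also uniform over short expiry dates.

The main tool is a one-sided Harnack inequality for a process killed on a shrinking set, Proposition \ref{prop_har}. It can be seen as a quantitative and time dependent counterpart of Gl\"uck's theorem \cite{Glueck} that analyticity of positive semigroups is inherited under domination. Its form resembles Hamilton's estimates \cite{Hamilton} for the heat equation. We apply it to $\partial v/\partial T$, and this replaces any analysis of the free boundary.

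Section \ref{sec_alg} describes the algorithm and the hypothesis. The main theorem is proved in Section \ref{sec_main}, apart from a routine regularisation which is done in the Appendix. Section \ref{sec_ex} treats L\'evy processes and the algorithm from \cite{KvS}. Section \ref{sec_low} contains the lower bounds.

\section{The algorithm and the overlap condition}\label{sec_alg}

A \emph{grid} is a vector $\mathbf h=(h_1,\ldots,h_n)$ of positive numbers with sum $1$. Let $\xi_1,\ldots,\xi_n$ be exponential variables with means $h_1,\ldots,h_n$, independent of each other and of $X$. Put
\[ t_k=h_1+\ldots+h_k,\qquad \Gamma_k=\xi_1+\ldots+\xi_k. \]
An option with $k$ stages left lives through periods of lengths $T\xi_k,\ldots,T\xi_1$, in that order, and its holder sees when each period ends. Its value is
\[ V_k(x)=\sup_\tau\E_x\left[e^{-r(\tau\wedge T\Gamma_k)}f(X_{\tau\wedge T\Gamma_k})\right], \]
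where $\tau$ is a stopping time for this larger filtration. With $q_k=1/(Th_k)$, dynamic programming gives Carr's recursion (cf. \cite{BET}): $V_0=f$ and
\[ V_k(x)=\sup_\tau\E_x\left[e^{-(r+q_k)\tau}f(X_\tau)+q_k\int_0^\tau e^{-(r+q_k)s}V_{k-1}(X_s)\dd s\right]. \]
We study
\[ \Err(T,\mathbf h)=\sup\left\{|V_n(x)-v(T,x)|\;:\;x\in E,\ f\text{ continuous},\ 0\leq f\leq1\right\}. \]
For $p\geq0$ let $\mathbf h^{n,p}$ be the grid with $h_k$ proportional to $(k(n+1-k))^p$. Carr's choice is $p=0$. For $p>0$ the stages are shorter at both ends of the life of the option.

\begin{definition}
Let $0<\alpha\leq1$. Condition $(\mathrm H_\alpha)$ holds if there are $D,\gamma,\bar h>0$ such that for all $x\in E$ and $0<h\leq\bar h$ the measures $P_{Dh^\alpha}(x,\cdot)$ and $P_{Dh^\alpha+h}(x,\cdot)$ have a common minorant of mass $\gamma$.
\end{definition}

We write $a=1/\alpha$ throughout. By Remark \ref{rem_A} below, $(\mathrm H_\alpha)$ is equivalent to the existence of $M$ such that
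\begin{equation}\label{A}
\|P_{t+h}-P_t\|\leq Mh\,(t\wedge1)^{-a}\quad\text{for all }t,h>0.
\end{equation}
For $\alpha=1$ this is the usual estimate characterising analyticity, and such equivalences go back to Beurling \cite{Beurling} and Kato \cite{Kato}.

The condition is easy to check. For instance, $(\mathrm H_1)$ holds for every L\'evy process in $\mathbb R^d$ with a nondegenerate Gaussian part, because $(X_h-X_0)/\sqrt h$ converges to a Gaussian law in total variation. It holds for diffusions whose densities have Gaussian lower bounds, such as those in \cite{Aronson}. Furthermore (\ref{A}) is preserved under independent sums of L\'evy processes.

\section{Main result \& proof}\label{sec_main}

\begin{theorem}\label{thm_main}
Let $T>0$ and $r\geq0$.
\begin{itemize}
\item[(i)] If $(\mathrm H_\alpha)$ holds, then for all $n\geq2$
\[ \Err(T,\mathbf h^{n,0})\leq C\,n^{-1/(2-\alpha)}\log n. \]
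\item[(ii)] If $(\mathrm H_\alpha)$ holds with $\alpha>1/2$, and $p>(1-\alpha)/(2\alpha-1)$, then for all $n\geq1$
\[ \Err(T,\mathbf h^{n,p})\leq C/n. \]
\item[(iii)] If $(\mathrm H_1)$ fails, then $\limsup_{T\downarrow0}\Err(T,\mathbf h)\geq1/2$ for every grid $\mathbf h$.
\end{itemize}
In (i) and (ii) the constant depends on $X$ only through the constants in $(\mathrm H_\alpha)$. It is locally uniform in $T$ and $r$, and for $\alpha=1$ it is uniform in $T\in(0,1]$.
\end{theorem}

We first prove the linear estimate on which (i) and (ii) rest. Positive constants $c,C$ may change from line to line.

\begin{proposition}\label{prop_har}
Let $P_t$ be a semigroup of Markov kernels satisfying $(\mathrm H_\alpha)$. Let $U(t,s)$, $0\leq s\leq t$, be kernels such that $U(t,s)=U(t,s')U(s',s)$ for $s\leq s'\leq t$ and
\begin{equation}\label{dom}
0\leq U(t,s)\leq U(t+h,s+h)\leq P_{t-s}\quad\text{for }h\geq0.
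\end{equation}
Let $\psi(t)=U(t,0)\varphi$, where $0\leq\varphi\leq1$. Then for $0<t\leq1$, $h>0$ and $\lambda\geq2$
\[ \psi(t)-\psi(t+h)\leq Ch\,(\lambda/t)^{a}\left(\psi(t)+e^{-\lambda}\right), \]
where $C$ depends only on $\alpha,D,\gamma,\bar h$.
\end{proposition}

\begin{proof}
Put $\theta=1-1/\lambda$, $G=\psi+e^{-\lambda}$ and $\Phi=G^\theta$. Then $G/2\leq\Phi\leq eG$ and $\psi\leq\Phi$. For $h\leq\bar h$ let $Y(t)=\psi(t)-\psi(t+h)$, $\ell(h)=Dh^\alpha+h$ and
\[ A_h(t)=\sup_{s\geq t,\ x\in E}\frac{Y(s,x)^+}{\Phi(s,x)}\leq1. \]
It suffices to show that $A_h(t)\leq Ch(\lambda/t)^a$.

\emph{Step 1: the gain over a period of length $\ell(h)$.} Write $A=A_h(t)$. Fix $x\in E$ and $s_0\geq t$, and set $s_1=s_0+h$ and $s=s_0+\ell(h)$. For $i=0,1$ let $\E^i$ denote integration against $P_{s-s_i}(x,\mathrm dy)$, and let $Z_i\in[0,1]$ be the density of $U(s,s_i)(x,\mathrm dy)$ with respect to this measure. Put
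\[ R_i(y)=\frac{G(s_i,y)}{G(s,x)},\qquad d_i(y)=A-\frac{Y(s_i,y)}{\Phi(s_i,y)}\geq0. \]
By (\ref{dom}) we have $\E^i[Z_iR_i]\leq1$ and $Y(s)\leq U(s,s_i)Y(s_i)$. The inequality of arithmetic and geometric means gives
\[ R^\theta\leq(1-2/\lambda)R+(2/\lambda)\sqrt R=\theta R+\lambda^{-1}\big(1-(\sqrt R-1)^2\big). \]
Therefore
\begin{align*}
A-\frac{Y(s,x)}{\Phi(s,x)}&\geq\E^i[Z_iR_i^\theta d_i]+A\left(1-\E^i[Z_iR_i^\theta]\right)\\
&\geq\frac1\lambda\E^i\left[(1-Z_i)A+Z_i\left(R_i^\theta d_i+A(\sqrt{R_i}-1)^2\right)\right]\geq\frac1\lambda\E^i[m_i],
\end{align*}
where $m_i=\min\{A,\,R_i^\theta d_i+A(\sqrt{R_i}-1)^2\}$. Averaging over $i$ and using $(\mathrm H_\alpha)$, we get
\begin{equation}\label{gain}
A-\frac{Y(s,x)}{\Phi(s,x)}\geq\frac{\gamma}{2\lambda}\inf_y\,\big(m_0(y)+m_1(y)\big).
\end{equation}
Note also that $m_i\geq\min\{A,d_i\}/4$, as one sees by distinguishing $R_i\geq1/4$ from $R_i<1/4$.

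\emph{Step 2: two lower bounds for $m_0+m_1$.} Fix $y$ and write $Y_i,G_i,\Phi_i$ for the values at $(s_i,y)$, so that $G_1=G_0-Y_0$.

First suppose $A\geq1/4$. If $d_0\geq1/8$, then $m_0\geq1/32$. Otherwise $Y_0\geq\Phi_0/8\geq G_0/16$, so $R_1\leq\frac{15}{16}R_0$ and $R_0,R_1$ cannot both be close to $1$. In both cases $m_0+m_1$ exceeds a positive absolute constant. By (\ref{gain}),
\begin{equation}\label{start}
A_h(t)\geq1/4\quad\Longrightarrow\quad A_h(t+\ell(h))\leq A_h(t)-c/\lambda.
\end{equation}

Next suppose $A_{2h}(t)\leq1/z$ for some $z\geq4$, so that $Y_0+Y_1\leq\Phi_0/z$. Let $\beta=\min_iY_i/\Phi_i$. If $\beta>0$, then $0<Y_0\leq eG_0/z$ and hence $\Phi_1/\Phi_0\geq G_1/G_0\geq1-e/z$. It follows that $\beta(2-e/z)\leq1/z$. So in any case $\beta\leq z^*:=1/(2z-e)$, and $m_0+m_1\geq(A-z^*)^+/4$. By (\ref{gain}),
\begin{equation}\label{double}
\big(A_h(t+\ell(h))-z^*\big)^+\leq\left(1-\frac{\gamma}{8\lambda}\right)\big(A_h(t)-z^*\big)^+.
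\end{equation}

\emph{Step 3: iteration.} Let $h_*\leq\bar h\wedge1$ and $z_j=2^j+3$. Then $z_0=4$, $z_{j+1}=2z_j-3$ and $1/z_{j+1}-z_j^*\geq c4^{-j}$. Apply (\ref{start}) at most $C\lambda$ times with $h=h_*$. Then, for $j=0,1,\ldots$, apply (\ref{double}) $C\lambda(j+1)$ times with $h=2^{-j-1}h_*$ and $z=z_j$. This gives $A_{2^{-j}h_*}(t)\leq1/z_j\leq2^{-j}$ for all $j$, as soon as
\[ t\geq C\lambda\sum_{j\geq0}(j+1)\,\ell(2^{-j}h_*). \]
The right hand side is at most $C\lambda h_*^\alpha$, so every $h_*\leq\delta:=c(t/\lambda)^a$ is allowed. Any $h\leq\delta$ equals $2^{-j}h_*$ for some $h_*\in(\delta/2,\delta]$, whence $A_h(t)\leq2h/\delta$. For $h>\delta$ the proposition is trivial.
\end{proof}

\begin{remark}\label{rem_A}\rm
(i) Taking $U(t,s)=P_{t-s}$, $\lambda=2$ and both $\varphi$ and $1-\varphi$ shows that $(\mathrm H_\alpha)$ implies (\ref{A}). Conversely, (\ref{A}) gives $(\mathrm H_\alpha)$ with $D=M^\alpha$ and $\gamma=1/2$.

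(ii) Let $S$ be a compound Poisson process with rate $1/\eps$ whose jumps $\xi$ are either equal to $\eps$ or exponential with mean $\eps$. If $P_t$ satisfies (\ref{A}), then so does the semigroup $\E[P_{S_t}]$, with constant $16+2^aM$. Indeed, its derivative is $\eps^{-1}\E[P_{S_t+\xi}-P_{S_t}]$, and $\PP(S_t<t/2)\leq8\eps/t$ by Chebyshev's inequality.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Ad (i) \& (ii). Let $\eta_n=n^{-1/(2-\alpha)}\log n$ in case (i) and $\eta_n=1/n$ in case (ii). We may assume that $n$ is large. Steps 1--3 are preparatory. Step 4 bounds the error from above, and Steps 5 and 6 bound it from below.

\emph{Step 1: reduction.} Rescale time, and replace discounting by killing into an isolated cemetery state at which $f=0$. Then $T=1$ and $r=0$, and (\ref{A}) holds with a new constant which has the uniformity claimed in the theorem.

By the Appendix it is enough to treat the following regularised problem in the space of bounded Borel functions. The semigroup $P_t=e^{tL}$ satisfies (\ref{A}), and $L$ is a positive multiple of a Markov kernel minus the identity. The function $b$ is smooth and convex, vanishes on $(-\infty,0]$ and is affine with slope $\rho$ near $+\infty$. Put
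\[ F(y)=Ly+b(f-y), \]
and let $0\leq g\leq1$ satisfy $F(g)\geq0$. Define $u$ and $V_k$ by
\[ u'=F(u),\qquad V_k-h_kF(V_k)=V_{k-1},\qquad u(0)=V_0=g. \]
We have to show that $\|V_n-u(1)\|\leq C\eta_n$, with $C$ depending only on $M$, $\alpha$ and $p$.

The map $F$ is convex, and $F(y)-F(\tilde y)=(L-\kappa)(y-\tilde y)$ for some function $0\leq\kappa\leq\rho$. The solution $z=Q_hy$ of $z-hF(z)=y$ is the fixed point of the contraction
\[ z\mapsto(1+h\rho-hL)^{-1}\big[y+h\rho z+hb(f-z)\big]. \]
Hence $Q_h$ is increasing and convex, and $Q_h(y+c)\leq Q_hy+c$ for constants $c\geq0$. It preserves the functions with values in $[0,1]$, and $Q_hg\geq g$. By the implicit function theorem $Q_hy$ is smooth in $(h,y)$ for $h\geq0$.

The grids satisfy $h_k=h_{n+1-k}$ and $t_k\asymp(k/n)^{p+1}$. With $\mu=p/(p+1)$ we have
\begin{equation}\label{grid}
h_k\leq Ct_k^\mu/n,\qquad\sum_{i\leq k}h_i^2\leq Ct_k^2/k,\qquad\sum_k|h_{k+1}-h_k|\leq C/n.
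\end{equation}
The assumption in (ii) says that $\mu>a-1$. Since $\E[e^{-s(\xi_i-h_i)}]\leq e^{s^2h_i^2/2}$ for $s\geq0$, we also have
\begin{equation}\label{tail}
\PP(\Gamma_k\leq t_k-d)\leq\exp\Big(-d^2\Big/\Big(2\sum_{i\leq k}h_i^2\Big)\Big),\quad d\geq0.
\end{equation}

\emph{Step 2: regularity in time.} With Step 6 in mind we treat $u$ together with its Yosida approximations. For $0\leq\eps\leq1$ let
\[ u_\eps'=F(Q_\eps u_\eps),\qquad u_\eps(0)=g. \]
Thus $u_0=u$, and $u_\eps'=(Q_\eps u_\eps-u_\eps)/\eps$ if $\eps>0$. In particular $0\leq u_\eps\leq1$. The function $w=u_\eps'$ satisfies $w(0)\geq0$ and $w'=B(t)w$, where
\[ \kappa(t)=b'(f-Q_\eps u_\eps(t)),\quad R(t)=\big(1-\eps(L-\kappa(t))\big)^{-1},\quad B(t)=(L-\kappa(t))R(t). \]
For $\eps>0$ we have $B=(R-1)/\eps$, and $R$ is a positive kernel which decreases when $\kappa$ increases. For $\eps=0$ we have $B=L-\kappa$. In both cases the evolution family $U(t,s)$ generated by $B$ is positive, so $w\geq0$. Consequently $\kappa(t)$ decreases in $t$, and for $h\geq0$
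\[ B(t)\leq B(t+h)\leq L_\eps:=L(1-\eps L)^{-1} \]
as kernels. Hence (\ref{dom}) holds with $P^\eps_t=e^{tL_\eps}$ in place of $P_t$. By Remark \ref{rem_A} (ii) this semigroup satisfies (\ref{A}) uniformly in $\eps$.

Integrate $w(t)\leq P^\eps_{t-s}u_\eps'(s)$ by parts over $s\in[0,t/2]$. This gives
\begin{equation}\label{lip}
0\leq w(t)\leq\frac2t\left(1+\int_0^{t/2}\|L_\eps P^\eps_{t-s}\|\dd s\right)\leq Ct^{-a},\quad0<t\leq1.
\end{equation}
Next apply Proposition \ref{prop_har} to the evolution started at time $t/2$, and let $h\downarrow0$. For $0\leq\varphi\leq1$, $\lambda\geq2$ and $0<t\leq1$ we obtain
\begin{equation}\label{har}
-B(t)U(t,t/2)\varphi\leq C(\lambda/t)^a\big(U(t,t/2)\varphi+e^{-\lambda}\big).
\end{equation}
Take for $\varphi$ a multiple of $w(t/2)$ and $\lambda=2+a\log(1/t)$. By (\ref{lip}),
\begin{equation}\label{semi}
w'(t)\geq-\Lambda(t)(w(t)+1),\qquad\Lambda(t):=C\big(t^{-1}\log(e/t)\big)^a.
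\end{equation}
In particular $u''$ is bounded below on $[1/8,1]$. Since $|u''|=u''+2(u'')^-$, it follows that
\begin{equation}\label{bv}
\int_{1/8}^1|u''(s,x)|\dd s\leq C\quad\text{for all }x.
\end{equation}

\emph{Step 3: random expiry dates.} We need the following version of the bounds in \cite[Theorem 3.1]{BET}:
\begin{equation}\label{rough}
u(s)-\PP(\Gamma_k\leq s)\leq V_k\leq\E[u(\Gamma_k)]\quad\text{for }s\geq0.
\end{equation}
Both inequalities hold for $k=0$, and we use induction. For $y_k=\E[u(\Gamma_k)]$ we have $y_k-y_{k-1}=h_k\E[u'(\Gamma_k)]\geq h_kF(y_k)$ by convexity. Hence $y_k\geq Q_{h_k}y_{k-1}\geq V_k$. For $y(s)=V_k+\PP(\Gamma_k\leq s)$ we have $F(y)\leq F(V_k)$, and so
\[ y'-F(y)\geq\big(V_{k-1}+\PP(\Gamma_{k-1}\leq s)-y\big)/h_k\geq(u-y)/h_k. \]
Thus $(y-u)'\geq(L-\kappa-1/h_k)(y-u)$ with $\kappa$ bounded. As $y(0)\geq g$, we get $y\geq u$.

Now let $\Theta\geq0$ have mean $t\in[1/4,3/4]$ and satisfy $\E[(\Theta-t)^4]\leq Cn^{-2}$. The remainder $u(\Theta)-u(t)-u'(t)(\Theta-t)$ is bounded in absolute value by
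\[ C(\Theta-t)^2+\int_{1/8}^1\big(|\Theta-t|-|s-t|\big)^+|u''(s)|\dd s, \]
where the first term covers the case $\Theta\notin[1/8,1]$. Therefore
\begin{equation}\label{taylor}
\big|\E[u(\Theta)]-u(t)\big|\leq\frac Cn+C\int_{1/8}^1\frac{n^{-1/2}}{1+n(s-t)^2}\,|u''(s)|\dd s.
\end{equation}
Let $I=\{m:1/3\leq t_m\leq1/2\}$. On $I$ we have $h_m\asymp1/n$. By (\ref{bv}), the average of the right hand side of (\ref{taylor}) over $t\in[1/4,3/4]$, or over $t\in\{t_m:m\in I\}$, is at most $C/n$.

\emph{Step 4: the upper bound.} Put $e_k=V_k-u(t_k)$. We claim that for either sign
\begin{equation}\label{loc}
\|e_n^\pm\|\leq C\,\Big\|\frac1n\sum_{m\in I}e_m^\pm\Big\|+C\eta_n.
\end{equation}
Let $a_k=\int_{t_{k-1}}^{t_k}|u''(s)|\dd s$. Subtracting the equations for $V_k$ and $u$ gives
\[ \big(1-h_k(L-\kappa_k)\big)e_k=e_{k-1}+c_k,\qquad\kappa_k\geq0,\quad|c_k|\leq h_ka_k. \]
The inverse of the operator on the left is positive and dominated by $(1-h_kL)^{-1}$. With $K_m=\E[P_{\Gamma_n-\Gamma_m}]$ it follows that
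\begin{equation}\label{duh}
e_n^\pm\leq K_me_m^\pm+\sum_{k>m}h_kK_{k-1}a_k.
\end{equation}
For operators $T_k$ and functions $y_k\geq0$, summation by parts shows that
\begin{equation}\label{abel}
\Big\|\sum_{k=i}^jT_ky_k\Big\|\leq\Big(\|T_j\|+\sum_{k=i}^{j-1}\|T_k-T_{k+1}\|\Big)\Big\|\sum_{k=i}^jy_k\Big\|.
\end{equation}
By (\ref{grid}), (\ref{tail}) and the symmetry of the grid, $\Gamma_n-\Gamma_k$ is less than half its mean with probability at most $e^{-c(n-k)}$. So (\ref{A}) yields
\[ \|K_{k-1}-K_k\|\leq2e^{-c(n-k)}+Ch_k(1-t_k)^{-a},\quad k<n. \]
These norms have a bounded sum over $k\in I$. Moreover
\begin{equation}\label{var}
\sum_kh_k\|K_{k-1}-K_k\|\leq C\eta_n.
\end{equation}
Indeed, in case (ii) this sum is at most $Cn^{-1}(1+\int_0^1s^{\mu-a}\dd s)$. In case (i) we also have $\|K_{k-1}-K_k\|\leq j^{-1/2}$ for $j=n-k$, since this bounds the $L^1$ distance between the Gamma densities with shapes $j$ and $j+1$. The sum is then at most
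\[ \frac Cn\Big(1+\sum_{j=1}^n\min\{j^{-1/2},n^{a-1}j^{-a}\}\Big). \]
This is $O(n^{-1}\log n)$ if $a=1$ and $O(n^{-a/(2a-1)})$ if $a>1$, and $a/(2a-1)=1/(2-\alpha)$.

Now average (\ref{duh}) over $m\in I$ and apply (\ref{abel}) to both terms. Together with (\ref{grid}), (\ref{bv}) and (\ref{var}) this proves (\ref{loc}). By (\ref{rough}) we have $e_m^+\leq|\E[u(\Gamma_m)]-u(t_m)|$, whose average over $I$ is at most $C/n$ by Step 3. Hence
\begin{equation}\label{upper}
V_n\leq u(1)+C\eta_n.
\end{equation}

\emph{Step 5: the lower bound in (ii), and in (i) for $\alpha<1$.} We compare $V_k$ with $u$ along a slightly slower clock. Suppose that $m\geq1$ and $d\geq0$ satisfy
\begin{equation}\label{cond}
d+\Sigma_m\leq t_m/2,\qquad\text{where }\Sigma_m:=\sum_{k>m}h_k^2\Lambda(t_{k-1}/2).
\end{equation}
Put $s_m=t_m-d$ and $s_k=s_{k-1}+\Delta_k$, where $\Delta_k=h_k\exp(-h_k\Lambda(s_{k-1}))$. Since $h_k-\Delta_k\leq h_k^2\Lambda(s_{k-1})$, induction gives $t_k-s_k\leq d+\Sigma_m$ and $s_k\geq t_k/2$.

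By (\ref{semi}) we have $w+1\leq(h_k/\Delta_k)(w(s_k)+1)$ on $[s_{k-1},s_k]$, where $w=u'$. Integration yields
\[ u(s_k)-h_kF(u(s_k))\leq u(s_{k-1})+h_k-\Delta_k, \]
and so $u(s_k)\leq Q_{h_k}u(s_{k-1})+h_k-\Delta_k$. Start from (\ref{rough}) at $k=m$, iterate, and use (\ref{lip}) on $[s_n,1]$. The result is
\[ u(1)\leq V_n+\PP(\Gamma_m\leq t_m-d)+C(d+\Sigma_m). \]

In case (ii) we have $\Sigma_m\leq\Sigma_1\leq Cn^{-1}\int_0^1s^\mu\Lambda(s)\dd s=:C_1/n$. Take the first $m$ with $t_m\geq4C_1/n$, and $d=t_m/4$. Then (\ref{cond}) holds, $d\leq C/n$ and $m\asymp n^\mu$. The probability is at most $e^{-cm}$ by (\ref{tail}).

In case (i) with $a>1$, take $t_m\sim n^{-1/(2a-1)}\log n$ and $d=(2t_mn^{-1}\log n)^{1/2}$. The probability is at most $1/n$. Both $d$ and $\Sigma_m\leq Cn^{-1}(\log n)^at_m^{1-a}$ are $O(\eta_n)$, and $\eta_n=o(t_m)$, so (\ref{cond}) holds. In both cases $u(1)\leq V_n+C\eta_n$.

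\emph{Step 6: the lower bound in (i) for $\alpha=1$.} Step 5 would lose a second logarithm here. Instead we differentiate $u_\eps$ with respect to $\eps$. Fix $t\in[1/4,3/4]$ and $0<\eps\leq1/n$, and use the notation of Step 2. At $y=u_\eps(s)$ we have $\partial_\eps Q_\eps y=R(s)w(s)$. So $z=\partial_\eps u_\eps$ solves $z'=Bz+Bw$ with $z(0)=0$, that is
\begin{equation}\label{deps}
\partial_\eps u_\eps(t)=\int_0^tU(t,s)w'(s)\dd s.
\end{equation}

Fix $s$ and $x$, and put $\varphi=w(s/2)$ and $m=w(s,x)=U(s,s/2)\varphi(x)$. Suppose $m>0$. Apply (\ref{har}) to $\mathbf 1_{\{\varphi>y\}}$ with $\lambda=2+2\log^+(y/m)$, and integrate over $y>0$. Since $\varphi\log^+(\varphi/m)\leq\varphi\log(\varphi/m)+m/e$, we obtain at the point $x$
\begin{equation}\label{ent}
-w'(s)\leq\frac Cs\Big(w(s)+U(s,s/2)[\varphi\log\varphi]-w(s)\log w(s)\Big).
\end{equation}
If $m=0$, both sides vanish.

Let $H(s)=U(t,s)[w(s)\log w(s)]$. By Jensen's inequality $H$ is non-increasing. Also $H(t)\geq-1$, and $H(\eps/2)\leq w(t)\log(C/\eps)$ by (\ref{lip}). In (\ref{deps}) use $w'\geq-w/\eps$ for $s\leq\eps$ and (\ref{ent}) for $s>\eps$. The terms involving $H$ telescope:
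\begin{align*}
-\partial_\eps u_\eps(t)&\leq w(t)+C\int_\eps^t\big(w(t)+H(s/2)-H(s)\big)\frac{\mathrm ds}s\\
&\leq Cw(t)\log(1/\eps)+C\big(H(\eps/2)-H(t)\big)\leq C\log(1/\eps).
\end{align*}
Integrating over $\eps$ gives $u(t)\leq u_{1/n}(t)+C\eta_n$.

Extend the definitions $V_k=Q_{1/n}^kg$ and $e_k=V_k-u(k/n)$ to all $k\geq0$. Let $N_t$ be Poisson with mean $nt$ and put $\bar V(t)=\E[V_{N_t}]$. Convexity of $Q_{1/n}$ gives $\bar V'\geq n(Q_{1/n}\bar V-\bar V)$. As $Q_{1/n}$ is increasing and Lipschitz, comparison shows that $u_{1/n}\leq\bar V$.

After rescaling time, (\ref{upper}) gives $e_k^+\leq C\eta_n$ for $n/8\leq k\leq n$. Since $|e_k|\leq1$ for all $k$, we get $\E[e_{N_t}^+]\leq C\eta_n$. Consequently
\[ \E[e_{N_t}^-]=\E[e_{N_t}^+]+\E[u(N_t/n)]-\bar V(t)\leq\E[u(N_t/n)]-u(t)+C\eta_n. \]
Integrate over $t\in[1/4,3/4]$. By Step 3 the right hand side contributes at most $C\eta_n$. For $m\in I$ the function $t\mapsto n\PP(N_t=m)$ is a Gamma density concentrated near $m/n$, so $\int_{1/4}^{3/4}\PP(N_t=m)\dd t\geq1/(2n)$. Hence $n^{-1}\sum_{m\in I}e_m^-\leq C\eta_n$, and (\ref{loc}) completes the proof of (i) and (ii).

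\medskip
Ad (iii). We show that $X$ contains an almost deterministic clock. Let $\mathcal B_0$ be the space of complex bounded continuous functions on which $P_t$ is strongly continuous, and let $L$ be the generator on $\mathcal B_0$. Every bounded continuous $\varphi$ is the bounded pointwise limit of $\delta^{-1}\int_0^\delta P_s\varphi\dd s\in\mathcal B_0$ as $\delta\downarrow0$. So the norm in (\ref{A}) can be computed on $\mathcal B_0$.

A bound $\|(z-L)^{-1}\|\leq C/|\mathrm{Im}\,z|$ for $\mathrm{Re}\,z>1$ would imply $\|LP_t\|\leq C/t$ for $t\leq1$, cf. \cite[Theorem 2.5.2]{Pazy}, and hence $(\mathrm H_1)$. So there are $z_j=\beta_j+\mathrm i\omega_j$ with $\beta_j>1$, and $\varphi_j$ of norm one, such that
\[ \beta_j\leq\|(z_j-L)\varphi_j\|=o(|\omega_j|). \]
After conjugation and multiplication by unimodular constants, we have $\omega_j\to\infty$, $\|(L-\mathrm i\omega_j)\varphi_j\|=o(\omega_j)$ and $\varphi_j(x_j)\to1$ for suitable points $x_j$.

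On bounded time intervals $e^{-\mathrm it}\varphi_j(X_{t/\omega_j})$ differs from a $\PP_{x_j}$-martingale by $o(1)$, uniformly. This martingale has modulus at most $1+o(1)$ and mean $1+o(1)$, so its variance tends to zero. By Doob's inequality $\varphi_j(X_{t/\omega_j})\to e^{\mathrm it}$ in probability, locally uniformly in $t$.

Take $T=1/\omega_j$, $x=x_j$ and $f=\chi\circ\varphi_j$, where $\chi:\mathbb C\to[0,1]$ is continuous. Let $\delta>0$ be small. If $\chi(e^{\mathrm it})$ vanishes for $t\in[0,1]$ and equals $1$ at $t=1+\delta$, then $v\to0$ and $\liminf V_n\geq\PP(\Gamma_n>1+\delta)$. If it vanishes on $[0,1-\delta]$ and equals $1$ at $t=1$, then $v\to1$ and $\limsup V_n\leq\PP(\Gamma_n>1-\delta)$. Letting $\delta\downarrow0$ gives the lower bound $\max\{\PP(\Gamma_n>1),\PP(\Gamma_n<1)\}\geq1/2$.
\end{proof}

\begin{remark}\label{rem_reg}\rm
(i) After the reduction to $r=0$, constants can be added to the payoff. So parts (i) and (ii) hold for all bounded continuous $f$, with a factor $2\|f\|$. By monotone approximation they extend to bounded lower semicontinuous $f$, such as digital payoffs.

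(ii) The estimates (\ref{lip}) and (\ref{har}), the latter with $\lambda=2$, pass to the limit in the Appendix. Hence under $(\mathrm H_\alpha)$, for each $x$ and in the sense of distributions on $(0,T)$,
\[ 0\leq\partial_tv(t,x)\leq C\|f\|\,t^{-1/\alpha},\qquad\partial_t^2v(t,x)\geq-C\|f\|\,t^{-2/\alpha}. \]
\end{remark}

\section{Example: meromorphic L\'evy processes and the American put}\label{sec_ex}

The L\'evy density of a meromorphic process is a mixture of exponentials on each halfline, so the next result applies to all of them.

\begin{proposition}\label{prop_levy}
Let $X$ be a real L\'evy process whose L\'evy measure has a density that is non-increasing in $|x|$ on each halfline. Then $(\mathrm H_\alpha)$ holds if and only if for some $C$
\begin{equation}\label{sector}
|\Psi(z)|^\alpha\leq C\big(1+\mathrm{Re}\,\Psi(z)\big)\quad\text{for all }z\in\mathbb R.
\end{equation}
\end{proposition}

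\begin{proof}
Applying (\ref{A}) to $e^{\mathrm izx}$ gives $|\Psi|e^{-t\mathrm{Re}\,\Psi}\leq Ct^{-a}$ for $t\leq1$. The choice $t=1/(1+\mathrm{Re}\,\Psi)$ yields (\ref{sector}).

Conversely, assume (\ref{sector}), let $X_0=0$, and put
\[ H(y)=\sigma^2/y^2+\int(1\wedge x^2/y^2)\,\Pi(\mathrm dx). \]
Then $\mathrm{Re}\,\Psi(1/y)\leq2H(y)$. If $H$ is bounded, then $\Psi$ is bounded and $X$ is compound Poisson, so $(\mathrm H_\alpha)$ is obvious. Otherwise, for small $h$ choose $y$ with $H(y)=h^{-\alpha}$. Then $hH(y)\leq1$, and $h|\Psi(1/y)|\leq C$ by (\ref{sector}).

With probability at least $1/e$ there is no jump larger than $y$ in modulus before time $h$. With such jumps removed, $X_h$ has variance at most $y^2$, and its mean has modulus at most $hy(|\Psi(1/y)|+H(y))\leq Cy$. So $\PP(|X_h|\leq C_0y)\geq c_0$, with positive constants independent of $h$.

A monotone density is a mixture of uniform densities. Hence the jumps of $X$ can be generated as $y_iU_i$, where the $y_i$ come from a Poisson point process and the $U_i$ are independent and uniform on $(0,1)$. Let $s=Dh^\alpha$ with $D\geq16$. The variable $y^{-2}(\sigma^2s+\sum_{t\leq s}(\Delta X_t)^2\wedge y^2)$ has mean $D$ and variance at most $D$. So for small $\delta$, with probability at least $1/2$,
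\[ \sigma^2s+\sum y_i^2\geq Dy^2/2, \]
where the sum runs over the finitely many points up to time $s$ with $|y_i|>\delta$.

Condition on everything except the corresponding $U_i$ and the Brownian part up to time $s$. On the above event $X_s$ then has a log-concave density with variance at least $Dy^2/24$. Such a density is unimodal and bounded by $C/(y\sqrt D)$. If $D$ is large, it shares mass at least $1/2$ with each of its translates by at most $C_0y$. Since $X_{s+h}-X_s$ is an independent copy of $X_h$, $(\mathrm H_\alpha)$ holds with $\gamma=c_0/4$.
\end{proof}

Thus $\alpha=1$ for normal inverse Gaussian processes, and for CGMY processes with $Y\geq1$. For CGMY processes with $0<Y<1$ one has $\alpha=1$ if the drift vanishes and $\alpha=Y$ otherwise. In the $\beta$-class used in \cite{KvS} we have $\alpha=1$ if $\sigma>0$. If $\sigma=0$, the number $\max\{\lambda_1,\lambda_2\}-1$ plays the role of $Y$ whenever it is positive. Variance Gamma processes with non-zero drift do not satisfy (\ref{sector}) for any $\alpha$, and only part (iii) of Theorem \ref{thm_main} applies to them.

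We now turn to the algorithm of \cite{KvS}. Let $h=T/n$, let $\xi$ be exponential with mean $h$, and define
\[ J\varphi(x)=e^{-rh}\E_x[\varphi(X_\xi)],\qquad W_0=f,\qquad W_k=\max\{f,JW_{k-1}\}. \]

\begin{proposition}
Under $(\mathrm H_\alpha)$, for every bounded continuous $f$ and $n\geq2$,
\[ \|W_n-v(T,\cdot)\|\leq\|(f-Jf)^+\|+C\|f\|\,n^{-1/(2-\alpha)}\log n. \]
If $X$ is a L\'evy process and $f(x)=(K-e^x)^+$, then the first term is $O(1/n)$.
\end{proposition}

\begin{proof}
Put $h'=he^{rh}$ and $r'=1/h-1/h'$. Then $J\varphi(x)=\E_x[e^{-r'\xi'}\varphi(X_{\xi'})]$, where $\xi'$ is exponential with mean $h'$. So $W_n$ is the value of Carr's problem with parameters $T'=nh'$ and $r'$, when exercise is restricted to time $0$ and the ends of the stages. By the strong Markov property and lack of memory, postponing a stopping time to the end of the current stage costs at most $\|(f-Jf)^+\|$. Furthermore $T'-T$ and $r'-r$ are $O(1/n)$, and $v$ is locally Lipschitz in $r$ and, by Remark \ref{rem_reg}, in $T$. Theorem \ref{thm_main} (i) now gives the bound.

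The put payoff equals $\chi^+$ for some $\chi\in C_b^2(\mathbb R)$. Hence $Jf\geq(J\chi)^+\geq f-Ch$.
\end{proof}

\section{Some lower bounds}\label{sec_low}

\begin{theorem}
Let $r=0$.
\begin{itemize}
\item[(i)] Let $X$ be a Brownian motion and $T>0$. There are a bounded Lipschitz payoff $f$ and a point $x$ such that, with equal stages, $v(T,x)-V_n(x)\geq cn^{-1}\log n$ for all large $n$.
\item[(ii)] For Brownian motion, $\Err(T,\mathbf h)\geq c/n$ for every grid with $n$ stages.
\item[(iii)] Let $X_t=t+S_t$, where $S$ is a stable subordinator with $\E[e^{-zS_t}]=e^{-tz^\alpha}$, $0<\alpha<1$. Then $(\mathrm H_\alpha)$ holds and $\Err(1,\mathbf h^{n,0})\geq cn^{-1/(2-\alpha)}$. Every grid with $n$ stages satisfies $\Err(1,\mathbf h)\geq c/n$, and if $\alpha<1/2$ it satisfies $\Err(1,\mathbf h)\geq cn^{-1/(2-2\alpha)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Ad (i). We prescribe the exercise region and recover the payoff from it, using the classical link between optimal stopping and the Stefan problem (cf. \cite{vM}). The region changes at a geometric sequence of times, and each of about $\log n$ changes will cost $c/n$.

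\emph{Step 1: the payoff.} By scaling we may assume that $X$ has generator $\partial_x^2$. We may also take $T$ so small that, from any point of $[1/6,5/6]$, $X$ stays in $(0,1)$ up to time $T$ with probability at least $3/4$. Let $s_j=9^{-j}T$. Put $\mathcal S_t=3^{-j}\mathbb Z$ for $s_{j+1}<t\leq s_j$, and $\mathcal S_t=\mathbb Z$ for $t>T$.

Let $w$ solve the heat equation with zero boundary values on $\mathcal S_t$, starting from a positive constant at some time $s_l$. Let $M_j$ be the spatial mean of $w(s_j,\cdot)$. The function $w(s_{j+1},\cdot)$ has period $3^{-j-1}$, and two of any three points $y,y+1/3,y+2/3$ in $[0,1)$ lie in $[1/6,5/6]$. Hence $M_j\leq M_{j+1}\leq2M_j$. The Dirichlet heat kernel of $(0,1)$ is comparable to $\sin(\pi x)\sin(\pi y)$ at times in a compact subset of $(0,\infty)$. So the same periodicity gives, uniformly in $j<l$,
\begin{equation}\label{profile}
w(t,x)\asymp M_j|\sin(3^j\pi x)|\quad\text{for }s_j/4\leq t\leq s_j.
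\end{equation}
Also $w(s_j,\cdot)$ has Lipschitz constant at most $C3^jM_j$, and by odd reflection this bound persists at later times.

Normalise by $M_0=1$ and let $l\to\infty$ along a subsequence. We obtain a solution $w$ for all $t>0$ with the same properties and $M_j\leq2^j$. Define
\[ u(t)=-\int_t^\infty w(s)\dd s,\qquad f=u(0). \]
As $\sum_j9^{-j}6^j<\infty$ and $w$ decays exponentially together with $\partial_xw$, the payoff $f$ is bounded and Lipschitz.

The process $w(t-s,X_s)$, $s<t$, is a submartingale, and it is a martingale until $X_s\in\mathcal S_{t-s}$. Since $\mathcal S_t$ decreases in $t$, it follows that $u(t-s,X_s)$ is a supermartingale, and a martingale until the same time. Furthermore $u(t)\geq f$, with equality on $\mathcal S_t$. Hence $u=v$. Let $\nu_t\geq0$ be the measure on $\mathcal S_t$ given by the jumps of $\partial_xw(t,\cdot)$. Then
\begin{equation}\label{source}
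(\partial_t-\partial_x^2)w=-\nu_t,\qquad(\partial_t-\partial_x^2)v=\int_t^\infty\nu_s\dd s.
\end{equation}

\emph{Step 2: the cost of one change.} For $y\geq f$ let $\mathcal A_sy$ be the value of the option with expiry date $s$ that pays $f$ on early exercise and $y$ at expiry. The maps $\mathcal A_s$ form a semigroup and are increasing, convex and nonexpansive.

Fix $p_0>0$. Let $0<\delta\leq s_j/20$, and let $\Theta$ take values in $[0,s_j/3]$, with
\[ \PP(\Theta\leq s_{j+1}-2\delta)\geq p_0,\qquad\PP(\Theta\geq s_{j+1}+\delta)\geq p_0. \]
We claim that for some $c_1>0$, independent of $j$, $\delta$ and $\Theta$,
\begin{equation}\label{cost}
\mathcal A_{s_j/3}\,\E[v(\Theta)]\leq\E\left[v\big(\Theta+s_j/3-c_1\delta^2/s_{j+1}\big)\right].
\end{equation}
Rescale space by $3^j$ and time by $9^j$, and normalise so that $M_j=1$. The points $1/3+\mathbb Z$ then leave the exercise region at time $t_*=T/9$. Let $q_s$ be the Dirichlet heat kernel of $(0,1)$ with pole at $1/3$, extended periodically. Put
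\[ \bar v(s)=\E[v(\Theta+s)],\qquad G(s)=\eps\delta\int_0^{s\wedge\delta}q_{s-s'}\dd s',\qquad0\leq s\leq T/3. \]
By (\ref{profile}), $\nu_t$ gives mass at least $c$ to each point of $1/3+\mathbb Z$ when $t_*-\delta\leq t\leq t_*$. By (\ref{source}), the positive measure $(\partial_s-\partial_x^2)\bar v$ therefore gives these points mass at least $cp_0\delta$ when $s<\delta$. So $\bar v-G$ is a supersolution of the heat equation if $\eps$ is small.

On $(0,1)$ the function $e^{-9\pi^2s}|\sin3\pi x|$ solves the heat equation with sinks of strength $6\pi e^{-9\pi^2s}$ at $1/3$ and $2/3$. As $w(t_*)\geq c|\sin3\pi x|$, Duhamel's formula gives $w(t_*+s)\geq c\int_0^sq_{s'}\dd s'$ for $s\leq T-t_*$. Hence for small $\eps$
\[ \bar v(s)-f\geq p_0\int_s^{s+\delta}w(t_*+s')\dd s'\geq cp_0\delta\int_0^sq_{s'}\dd s'\geq G(s). \]
It follows that $\mathcal A_{T/3}\bar v(0)\leq\bar v(T/3)-G(T/3)$. Finally $G(T/3)\geq c\eps\delta^2|\sin\pi x|$, while $\partial_tv=w\leq C|\sin\pi x|$ on $[T/4,T]$. This proves (\ref{cost}).

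\emph{Step 3: adding up the costs.} Let $h=T/n$ and $k_j=\lfloor s_j/h\rfloor$, and choose $J$ with $9^J\asymp\sqrt n$. Write $v(t)=f$ for $t<0$. Revealing the lengths of some stages in advance can only help the holder, so
\[ V_k\leq\E[\mathcal A_{T(\Gamma_k-\Gamma_m)}V_m]\quad\text{for }m\leq k. \]
We show for $j=J,\ldots,0$ and large $n$ that
\begin{equation}\label{ind}
V_{k_j}\leq\E[v(\Theta_j)]+(J-j)n^{-2},\qquad\Theta_j:=T\Gamma_{k_j}-c_1h(J-j).
\end{equation}
For $j=J$ this is the previous display with $m=0$. Suppose it holds for $j+1$, and put $\delta^2=hs_{j+1}$. Since $k_{j+1}\geq c\sqrt n$ and $hJ=o(\delta)$, the variable $(\Theta_{j+1}-s_{j+1})/\delta$ is asymptotically standard normal, uniformly in $j$. Outside an event of probability $O(e^{-c\sqrt n})$ we have $\Theta_{j+1}\in[0,s_j/3]$ and $T(\Gamma_{k_j}-\Gamma_{k_{j+1}})\geq s_j/3$.

Truncate $\Theta_{j+1}$ to that interval. Use (\ref{cost}) with $p_0=1/100$ for the first $s_j/3$ units of time, and the convexity bound $\mathcal A_s\E[v(\Theta)]\leq\E[v(\Theta+s)]$ for the rest. This gives (\ref{ind}) for $j$.

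Now $k_0=n$, and $v(\cdot,1/2)$ is smooth near $T$ with derivative $w(T,1/2)>0$. Taylor's formula in (\ref{ind}) yields $V_n(1/2)\leq v(T,1/2)-cJ/n+O(1/n)$, and $J\asymp\log n$.

\medskip
Ad (ii). Take generator $\partial_x^2$, $f(x)=1-|\sin x|$ and starting point $\pi/2$. The first visit to $\pi\mathbb Z$ is optimal for every expiry date. So $v=1-e^{-T}$ and $V_n=1-\prod_k(1+Th_k)^{-1}$. The difference is at least $(1+T/n)^{-n}-e^{-T}\geq c/n$.

\medskip
Ad (iii). Condition $(\mathrm H_\alpha)$ follows from Proposition \ref{prop_levy}. We start at $0$, so only the values of payoffs on $[0,\infty)$ matter, and we use payoffs with values in $[-1,0]$. Note that $\E[e^{-X_t}]=e^{-2t}$. For the increasing payoff $-e^{-y}$ it is optimal to wait until expiry. Hence
\begin{equation}\label{eur}
\Err(1,\mathbf h)\geq\Delta:=\prod_k(1+2h_k)^{-1}-e^{-2}\geq c\sum_kh_k^2\geq c/n.
\end{equation}

Next take $f(y)=-\exp(-y-2(1-y)^+)$. As $X_t\geq t$, the martingale $-\exp(-X_t-2(1-t))$ dominates $f(X_t)$ on $[0,1]$. So $v(1,0)=f(0)=-e^{-2}$.

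Let $\zeta=\Gamma_n-\Gamma_k$, with mean $m=1-t_k$ and standard deviation $\delta$. At time $\zeta$, waiting until expiry is worth at least
\[ N:=-e^{-X_\zeta}\prod_{i\leq k}(1+2h_i)^{-1}. \]
We have $\E[N]=-e^{-2}-\Delta$ and $N\leq-\exp(-X_\zeta-2(1-m))$. Therefore
\[ V_n(0)\geq\E[N]+\E[(f(X_\zeta)-N)^+]\geq v(1,0)-\Delta+c\,\E[(m-\zeta-S_\zeta)^+]. \]
From $\E[(\zeta-m)^4]\leq9\delta^4$ and H\"older's inequality we get $\E[(m-\zeta)^+]\geq\delta/6$. The event $\{S_m\leq m^{1/\alpha}\}$ is independent of $\zeta$, and its probability is positive and does not depend on $m$. Together with (\ref{eur}) this shows that
\[ \Err(1,\mathbf h)\geq c\,\big(\delta/6-m^{1/\alpha}\big). \]
For equal stages $\delta=\sqrt{m/n}$, and we take $m\sim\eps n^{-\alpha/(2-\alpha)}$ with $\eps$ small.

For a general grid and $\alpha<1/2$, put $t=\eps n^{-\alpha/(2-2\alpha)}$. If some $h_k\geq t$, then (\ref{eur}) already gives the claim. Otherwise we can choose $m\in[t,2t]$, and $\delta\geq m/\sqrt n$ gives the claim for small $\eps$.
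\end{proof}

\begin{remark}\rm
We do not know whether the logarithm in Theorem \ref{thm_main} (i) is needed when $\alpha<1$, nor whether first order can be reached when $\alpha=1/2$.
\end{remark}

\appendix
\section{The regularisation used in the proof of Theorem \ref{thm_main}}

Let $T=1$, $r=0$ and $0\leq f\leq1$, and assume (\ref{A}). We show that $v(t,x)$ and $V_n(x)$ are limits of the corresponding quantities in problems of the type described in Step 1, with a common constant in (\ref{A}).

As in \cite{DW}, allow early exercise only at the jump times of an independent Poisson process with rate $\rho$. Let a function $g$ be paid at expiry. Dynamic programming at the first jump shows that the values $u$ and $V_k$ are the unique bounded solutions of $V_0=g$ and
\begin{align*}
u(t)&=e^{-\rho t}P_tg+\int_0^te^{-\rho s}P_s\big[\rho u(t-s)+b(f-u(t-s))\big]\dd s,\\
V_k&=\int_0^\infty e^{-(\rho+1/h_k)s}P_s\big[V_{k-1}/h_k+\rho V_k+b(f-V_k)\big]\dd s,
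\end{align*}
where $b(y)=\rho y^+$.

For $g=f$ these values converge pointwise to the original ones as $\rho\to\infty$. Indeed, conditioning on the Poisson process shows that they are no larger. For the converse, postpone any stopping time to the next jump or to expiry, whichever comes first, and use right continuity of $f(X)$.

Now take for $g$ the result $g_\rho$ of one step of the second equation, started from the zero function with step size $\rho^{-1/2}$. This step is short, but it contains a Poisson jump with probability tending to $1$. So $0\leq g_\rho\leq1$ and $g_\rho\to f$ pointwise. Using $g_\rho$ instead of $f$ changes the values by at most $\E_x[|g_\rho-f|(X_t)]$ and $\E_x[|g_\rho-f|(X_{\Gamma_n})]$, both of which tend to zero.

Finally fix $\rho$. Replace $P_t$ by $e^{tL}$, where $L=(P_\delta-1)/\delta$. Replace $\rho y^+$ by a function $b$ as in Step 1 that is uniformly within $\delta$ of it. By Remark \ref{rem_A} (ii), $e^{tL}=\E[P_{S_t}]$ satisfies (\ref{A}) uniformly in $\delta$. By (\ref{A}) it converges to $P_t$ in norm as $\delta\downarrow0$, for each $t>0$. The two equations above are fixed point equations for contractions in the supremum norm, the first on $[0,1]\times E$, with constants independent of $\delta$. Hence $g_\rho$, $u$ and $V_n$ converge uniformly as $\delta\downarrow0$.

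For $\delta>0$ these equations are those of Step 1. The terminal payoff is $g=Q_{\rho^{-1/2}}0$, so that $F(g)=\rho^{1/2}g\geq0$, as required.

\end{document}
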